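# Optimal degree bounds and generic exactness for the SONC Positivstellensatz

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dressler, Iliman and de Wolff proved that a polynomial $f$ with minimum $f^*>0$ on a compact basic semialgebraic set is a combination of products of the constraints, with sums of nonnegative circuit polynomials (SONC) as coefficients. Put $\kappa=\|f\|/f^*$. Under the linear independence constraint qualification, and after translating the set off the coordinate hyperplanes, we show that degree $O(\kappa^{1/2})$ suffices. The best previous bound was $O(\kappa^2)$. The exponent $1/2$ cannot be lowered on any set with nonempty interior. For arbitrary compact sets we improve the known bound $O(\kappa^{2L})$ to $O(\kappa^L)$, where $L$ is the Łojasiewicz exponent. We also extend the Positivstellensatz to polynomials with one nondegenerate zero, which gives generic finite convergence of the SONC hierarchy.

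## 1. Introduction

### The setting

A *circuit polynomial* has the form $\sum_j c_jx^{\alpha_j}+cx^\beta$. Here $c_j>0$, the $\alpha_j\in(2\mathbb N)^n$ are affinely independent, and $\beta=\sum\lambda_j\alpha_j$ with $\lambda_j>0$ and $\sum\lambda_j=1$. By [IW], it is nonnegative on $\mathbb R^n$ if and only if it is a sum of monomial squares or
$$|c|\le\Theta:=\prod_j(c_j/\lambda_j)^{\lambda_j}.\tag{1.1}$$
The SONC cone $C_{n,2d}$ is generated by the monomial squares and nonnegative circuit polynomials of degree at most $2d$.

As in [DIW], let $g=(g_1,\dots,g_p)$ be a list of polynomials that includes the box constraints $N\pm x_i$. Put $B=[-N,N]^n$, and assume that $K=\{x:g_j(x)\ge0\text{ for all }j\}$ is nonempty. We use two cones:

- $P_q$ is generated by the products of at most $q$ constraints, including the empty product $1$.
- $M_{d,q}$ is generated by the polynomials $sH$ with $s\in C_{n,2d}$ and $H\in P_q$.

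Let $\|f\|$ be the $\ell_1$ norm of the coefficients of $f$, and put
$$f^*=\min_Kf,\qquad f^{(d,q)}=\sup\{\gamma:f-\gamma\in M_{d,q}\},\qquad f_{\rm lp}^{(q)}=\sup\{\gamma:f-\gamma\in P_q\}.$$
Then $f^{(q)}_{\rm lp}\le f^{(d,q)}\le f^*$. When $f^*>0$, put $\kappa=\|f\|/f^*$.

### Previous results

The main theorem of [DIW] says that $f^*>0$ implies $f\in M_{d,q}$ for some $d,q$. It gives no bound on $d$ or $q$. Constant multipliers already suffice for this conclusion, by Krivine's theorem [Mar, Theorem 5.4.4]:
$$f>0\text{ on }K\quad\Longrightarrow\quad f\in P_q\text{ for some }q.\tag{1.2}$$

To my knowledge, the best degree bounds also use only constant multipliers. Let $L\ge1$ be a Łojasiewicz exponent, so that
$$\operatorname{dist}(x,K)^L\le C\max\{0,-g_1(x),\dots,-g_p(x)\}\qquad(x\in B).\tag{1.3}$$
Heijmans-Kuryatnikova, Vera and Zuluaga [HVZ] proved that $q=O(\kappa^{2L})$ suffices in (1.2). Under the linear independence constraint qualification (LICQ) one has $L=1$, so their bound is $O(\kappa^2)$. For boxes and simplices, $O(\kappa)$ is known [dKL, PR]. For the Boolean cube, a SONC degree bound independent of $\kappa$ is given in [DKW].

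The paper [DIW] asks whether $q=1$ always suffices. Counterexamples appear in [DKW] and [KNT]. It also asks for conditions that guarantee finite convergence. Dressler and Wang [DW] prove exactness of a related SOS+SONC hierarchy under convexity hypotheses.

For sums of squares, finite convergence is generic [Nie], and the optimal degree bound $O(\kappa^{1/4})$ under LICQ has been announced in [TB]. These results do not give SONC certificates, because squares need not be SONC.

### New results

Call $a\in K$ **regular** if there are disjoint index sets $I,E$ with the following properties:

- the $g_j$ with $j\in I\cup E$ vanish at $a$ and have linearly independent gradients there;
- for each $e\in E$, the polynomial $-g_e$ is also a constraint;
- near $a$, the set $K$ equals $\{g_i\ge0\ (i\in I),\ g_e=0\ (e\in E)\}$.

LICQ at $a$ implies regularity, and equality constraints are allowed. Call $a$ **good** if it is regular and has no zero coordinate. The coordinate condition can always be arranged by translating $K$ into the open positive orthant and adding a larger box. We state it explicitly because the SONC cone is not translation invariant.

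**Theorem 1 (quadratic rate).**

(a) *Suppose that every point of $K$ is good. For each $D$ there is a constant $C=C(g,D)$ such that*
$$f^*-f^{(r,r)}\le C\|f\|/r^2\qquad\text{whenever }\deg f\le D\text{ and }r\ge C.$$
*In particular, if $f^*>0$, then $f\in M_{r,r}$ for some $r=O(\kappa^{1/2})$.*

(b) *For arbitrary $K$, if every minimizer of $f$ on $K$ is good, then $f^*-f^{(r,r)}=O(1/r^2)$, with a constant depending on $f$ and $g$.*

**Theorem 2 (arbitrary compact sets).** *For every $K$ and $D$ there is a constant $C$ such that*
$$f^*-f^{(q)}_{\rm lp}\le C\|f\|\,q^{-1/L}\qquad\text{whenever }\deg f\le D\text{ and }q\ge C.$$
*In particular, if $f^*>0$, then $f\in P_q$ for some $q=O(\kappa^L)$.*

**Theorem 3 (optimality).** *Suppose that $K$ has nonempty interior. There are $t\in\mathbb R$ and $c>0$ such that, for all $d,q\ge1$,*
$$f^*-f^{(d,q)}\ge c/q^2\ \text{ for }f=(x_1-t)^4,\qquad f^*-f_{\rm lp}^{(q)}\ge c/q\ \text{ for }f=(x_1-t)^2.$$

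Thus, if $K$ has nonempty interior and all its points are good, the worst-case error is $\Theta(1/r)$ with constant multipliers and $\Theta(1/r^2)$ with SONC multipliers. Theorem 3 also shows that no fixed $q$ gives a Positivstellensatz on any set with nonempty interior, whatever finite list of redundant constraints is added.

**Theorem 4 (zeros and finite convergence).** *Let $f$ have a unique minimizer $a$ on $K$. Suppose that $a$ is good, with index sets $I,E$, and that*

1. *$\nabla f(a)=\sum_{j\in I\cup E}\lambda_j\nabla g_j(a)$, with $\lambda_i>0$ for $i\in I$;*
2. *the Hessian of $f-\sum\lambda_jg_j$ at $a$ is positive definite on the orthogonal complement of these gradients.*

*Then $f-f^*\in M_{d,q}$ for some $d,q$. Constants and squares of binomials suffice as multipliers.*

*If every point of $K$ is good and $D\ge1$, the hypotheses hold for all $f$ outside a proper algebraic subset of $\mathbb R[x]_{\le D}$.*

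Our constants are not explicit. We do not claim that the exponent in Theorem 2 is optimal when $L>1$, or that the coordinate condition is necessary in Theorem 1.

### Method and conventions

We decompose a dual feasible functional into functionals that are concentrated at scale $r^{-1/2}$ (Section 2). Circuit polynomials force the covariance matrices of these functionals to be positive semidefinite up to an error of order $r^{-2}$ (Section 3). This is enough to control Taylor expansions through third order (Sections 4 and 5).

Conditioning on samples is familiar from finite de Finetti theorems [DF] and correlation rounding [BRS]. Treating the constraints as new variables is the lifting used in [HVZ]. The gain from first to second order is modelled on the Fefferman–Phong inequality [FP], although we do not use that inequality.

The notation $X\lesssim Y$ means $X\le CY$. Constants may depend on $g$, $D$ and $L$, and in Theorem 1(b) on $f$. They never depend on $r$, on the functional, or on the random outcome. A polynomial is *bounded* if its degree and norm are $\lesssim1$. It *vanishes to order $\ell$* at a point if all its derivatives of order less than $\ell$ vanish there. A *quartic* is a polynomial of degree at most four.

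For Theorems 1 and 2 we replace $f$ by $(f-f^*)/\|f\|$. So $f$ is bounded and $f^*=0$.

## 2. Localizing a functional

### Duality

Induction on $|\alpha|$, using
$$2(N^{|\alpha|+1}\pm x_ix^\alpha)=(N+x_i)(N^{|\alpha|}\pm x^\alpha)+(N-x_i)(N^{|\alpha|}\mp x^\alpha),$$
shows that $N^{|\alpha|}\pm x^\alpha\in P_{|\alpha|}$. Hence
$$\max(1,N)^k\|h\|\pm h\in P_k\qquad(\deg h\le k).\tag{2.1}$$
After multiplying all constraints by one small positive number, we may assume that $1-g_j\in P_{\deg g_j}$ for all $j$. Because the list contains the box constraints, there is a linear map $\pi:\mathbb R^p\to\mathbb R^n$ with $\pi(g(x))=x$.

Let $\mathcal C$ be the intersection of $\mathbb R[x]_{\le r}$ with $M_{r,r}$ (for Theorem 1) or with $P_r$ (for Theorem 2). By (2.1), $1$ is an interior point of $\mathcal C$. Call a linear functional $\Lambda_0$ on $\mathbb R[x]_{\le r}$ *feasible* if $\Lambda_0(1)=1$ and $\Lambda_0\ge0$ on $\mathcal C$.

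If $\Lambda_0(f)\ge-\varepsilon$ for all feasible $\Lambda_0$, then separation gives $f+\varepsilon'\in\mathcal C$ for every $\varepsilon'>\varepsilon$. So it suffices to bound $\Lambda_0(f)$ from below.

Fix a feasible $\Lambda_0$, and put $m=\lfloor r/C_0\rfloor$. All polynomials and certificates below have degree and parameters $d,q$ of size $O(m)$. We choose the constant $C_0$ so that these are all at most $r$, and we assume $m\ge2$.

### Sampling

Define a random $0/1$ array $X$ with $p$ rows and $(p+2)m$ columns by
$$\Pr(X=\xi)=\Lambda_0\Big(\prod_{j,t}g_j^{\xi_{jt}}(1-g_j)^{1-\xi_{jt}}\Big).$$
These numbers are nonnegative and sum to $1$. The law of $X$ is invariant under permutations within each row.

Split the columns into $p+2$ blocks of length $m$. We use the following notation:

- $U^{(k)}\in[0,1]^p$ is the vector of row averages in block $k$.
- $\mathbb E_k$ is conditional expectation given the first $k$ blocks.
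- $\Pi_k$ is the product above, taken over the first $k$ blocks only.

Define random functionals
$$\Lambda_k(h)=\Lambda_0(h\Pi_k)/\Lambda_0(\Pi_k).$$
By (2.1), $|\Lambda_0(h\Pi_k)|\lesssim\Lambda_0(\Pi_k)$ for bounded $h$. So outcomes of probability zero can be ignored, and $|\Lambda_k(h)|\lesssim1$. For $F\in\mathbb R[u_1,\dots,u_p]$ we abbreviate $\Lambda_k(F(g))$ to $\Lambda_k(F)$.

Let $\mathcal B$ be the Bernstein operator
$$\mathcal B\chi(u)=\sum_{\alpha\in\{0,\dots,m\}^p}\chi(\alpha/m)\prod_j\binom m{\alpha_j}u_j^{\alpha_j}(1-u_j)^{m-\alpha_j}.$$
Summing over the outcomes of block $k+1$ gives
$$\mathbb E_k\big[\chi(U^{(k+1)})\,\Lambda_{k+1}(h)\big]=\Lambda_k\big((\mathcal B\chi)(g)\,h\big).\tag{2.2}$$
In particular, $\mathbb E_k\Lambda_{k+1}(h)=\Lambda_k(h)$.

For $1\le k\le p+1$ put
$$\mu_k=\Lambda_k(g)\in[0,1]^p,\qquad a_k=\Lambda_k(x)=\pi(\mu_k)\in B,$$
$$\rho_k^8=m^{-4}+\sum_j\mathbb E_k\Big(\sqrt{U_j^{(k+1)}}-\sqrt{U_j^{(k)}}\Big)^8 .$$
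Then $m^{-1/2}\le\rho_k\lesssim1$.

**Lemma 2.1.** *For $1\le k\le p+1$:*

(a) *$\mathbb E\rho_k^8\lesssim m^{-4}$.*

(b) *$|U^{(k)}-\mu_k|\lesssim\rho_k$, and $\mathbb E_k(U^{(k+1)}_j-\mu_{k,j})^4\lesssim\rho_k^4(\mu_{k,j}+\rho_k^2)^2$.*

(c) *Let $0\le\ell\le4$. If a bounded $F\in\mathbb R[u]$ vanishes to order $\ell$ at $\mu_k$, then $|\Lambda_k(F)|\lesssim\rho_k^\ell$. The same holds for a bounded $h\in\mathbb R[x]$ vanishing to order $\ell$ at $a_k$.*

*Proof.* For (a) and (b), write $U=U_j^{(k+1)}$, $V=U_j^{(k)}$ and $\mu=\mu_{k,j}$.

(a) Pair corresponding entries of row $j$ in the two blocks, and condition on the unordered pairs. Then $U+V$ is fixed, and $m(U-V)$ is a sum of at most $m(U+V)$ independent uniform signs. Its eighth moment is at most $105\,m^4(U+V)^4$. Now use $(\sqrt U-\sqrt V)^2\le(U-V)^2/(U+V)$, reading the right side as $0$ when $U=V=0$.

(b) Use conditional $L^s$ norms. By (2.2), $\sqrt\mu=\|\sqrt U\|_2$. Thus $|\sqrt\mu-\sqrt V|\le\rho_k$, which gives the first claim. It also gives $\|\sqrt U-\sqrt\mu\|_8\le2\rho_k$. By Hölder's inequality, $\|U-\mu\|_4\le2\rho_k(2\sqrt\mu+2\rho_k)$.

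(c) Taylor's formula gives
$$\mathcal BF-F=\sum_{|\gamma|\ge2}\frac{c_\gamma}{\gamma!}\,\partial^\gamma F,\tag{2.3}$$
where $c_\gamma(u)$ is a central moment of independent variables $\operatorname{Bin}(m,u_j)/m$. The polynomial $m^{|\gamma|/2}c_\gamma$ is bounded.

We use induction on $\ell$, the case $\ell=0$ being known. By the induction hypothesis, $\Lambda_k$ of each term in (2.3) is
$$O\big(m^{-|\gamma|/2}\rho_k^{\max(\ell-|\gamma|,0)}\big)=O(\rho_k^\ell).$$
By (2.2) and (b), $\Lambda_k(\mathcal BF)=\mathbb E_kF(U^{(k+1)})=O(\rho_k^\ell)$. This proves the claim for $F$. For $h$, take $F=h\circ\pi$. ∎

By (a), (b) and the triangle inequality,
$$\mathbb E|a_k-a_1|^4\lesssim m^{-2}\qquad(k\le p+1).\tag{2.4}$$
Since $\Lambda_k(x-a_k)=0$, part (c) gives, for bounded $h$,
$$|\Lambda_k(h)-h(a_k)|\lesssim\rho_k^2,\qquad\text{and hence}\qquad g_j(a_k)\ge-C\rho_k^2.\tag{2.5}$$

**Proof of Theorem 2.** By (1.3) and (2.5), $\operatorname{dist}(a_1,K)\lesssim\rho_1^{2/L}$. The polynomial $f$ is Lipschitz on $B$ and nonnegative on $K$. Therefore
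$$\Lambda_0(f)=\mathbb E\Lambda_1(f)\ge\mathbb E\big[f(a_1)-C\rho_1^2\big]\ge-C\,\mathbb E\rho_1^{2/L}\ge-Cm^{-1/L}.\qquad∎$$

## 3. Approximating squares by SONC certificates

This section contains the only use of circuit polynomials in the proof of Theorem 1.

**Proposition 3.1.** *Fix $c_0>0$. Let $a\in B$ satisfy $|a_i|\ge c_0$ for all $i$, and let $h$ be a bounded polynomial with $h(a)=0$. There are bounded polynomials $e_2$ and $e_4$, vanishing at $a$ to orders $2$ and $4$ respectively, such that*
$$h^2+e_4+e_2/m\in M_{n(m+7),\,2nm}.$$

For a Laurent polynomial $A=\sum A_\alpha y^\alpha$ and a function $Z$ on $\mathbb R^n$, write $\langle A,Z\rangle=\sum A_\alpha Z(\alpha)$. Let $\mathcal J$ be the cone of all $A$ such that $\langle A,Z\rangle\ge0$ for every convex $Z:\mathbb R^n\to\mathbb R$. Write $A\ll A'$ if $|A_\alpha|\le A'_\alpha$ for all $\alpha$.

**Lemma 3.2.** *If $A\in\mathcal J$ is supported in $\mathcal G=\{0,\dots,k\}^n$, then $A(x_1^2/a_1^2,\dots,x_n^2/a_n^2)\in C_{n,2nk}$.*

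*Proof.* Consider the finitely many polynomials $\sum\lambda_jy^{\alpha_j}-y^\beta$ in which the $\alpha_j\in\mathcal G$ are affinely independent and $\beta=\sum\lambda_j\alpha_j\in\mathcal G$ is a convex combination with positive weights. After the substitution, each nonzero one is a nonnegative circuit polynomial, by the AM–GM inequality.

Suppose that a function on $\mathcal G$ pairs nonnegatively with all these polynomials. It then agrees on $\mathcal G$ with its lower convex envelope, because the linear program defining the envelope has an optimal solution with affinely independent support. The envelope is a maximum of finitely many affine functions, so it extends to a convex function on $\mathbb R^n$. Hence the function pairs nonnegatively with $A$. By Farkas' lemma, $A$ is a nonnegative combination of the polynomials above. ∎

**Lemma 3.3.** *There are Laurent polynomials $Q_{ij}$ and $\Gamma$, depending only on $n$ and supported in $[-2,2]^n$, with the following properties.*

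(a) *As $z\to0$, $Q_{ij}(e^z)=z_iz_j+O(|z|^4)$ and $\Gamma(e^z)=O(|z|^2)$.*

(b) *Suppose that $W$ has nonnegative coefficients and that $(y_i-1)(y_j-1)W\ll W^*$ for all $i,j$. Then, for every $v\in\mathbb R^n$ with $|v|\le1$,*
$$W\sum_{i,j}v_iv_jQ_{ij}+W^*\Gamma\in\mathcal J.$$

*Proof.* Let $\beta_k$ be the $k$-fold convolution of the indicator function of $[-\frac12,\frac12]$, and put $b(s)=\prod_i\beta_4(s_i)$. The function $b$ is $C^2$, even, nonnegative and supported in $[-2,2]^n$. Its integer translates sum to $1$.

Let $\bar Z$ denote the piecewise multilinear interpolant of the values of $Z$ on $\mathbb Z^n$. Define $Q_{ij}$ and $\Gamma$ by
$$\langle Q_{ij},Z\rangle=\int\bar Z\,\partial_i\partial_jb,\qquad\langle\Gamma,Z\rangle=n\int_{[-2,2]^n}(\bar Z-Z(0)).$$

(a) If $Z$ is a polynomial of degree at most two, then $\bar Z-Z$ is $\mathbb Z^n$-periodic. The integer translates of $\partial_i\partial_jb$ sum to zero, so
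$$\langle Q_{ij},Z\rangle=\int Z\,\partial_i\partial_jb=\partial_i\partial_jZ.$$
Also, $Q_{ij}$ annihilates odd functions and $\Gamma$ annihilates affine functions. Expanding $Z(s)=e^{z\cdot s}$ in powers of $z$ gives (a).

(b) Put $\omega(s)=\sum W_\alpha b(s-\alpha)\ge0$. Since $\beta_k'(t)=\beta_{k-1}(t+\frac12)-\beta_{k-1}(t-\frac12)$, we have
$$\partial_i\partial_j\omega(s)=\sum_\alpha\big((1-y_i)(1-y_j)W\big)_\alpha\,b_{ij}(s-\alpha).$$
Here $b_{ij}$ is a product of shifted functions $\beta_k$. It takes values in $[0,1]$ and is supported in $[-2,2]^n$. Hence
$$|\partial_v^2\omega|\le n\sum_\alpha W^*_\alpha\,\mathbf 1_{\alpha+[-2,2]^n}.$$

Let $Z$ be convex. Then $\int Z\,\partial_v^2\omega\ge0$. By Jensen's inequality, $\bar Z\ge Z$, and the mean of $Z$ over $\alpha+[-2,2]^n$ is at least $Z(\alpha)$. Therefore
$$\Big\langle W\sum v_iv_jQ_{ij},Z\Big\rangle=\int\bar Z\,\partial_v^2\omega\ge-n\sum_\alpha W_\alpha^*\int_{\alpha+[-2,2]^n}(\bar Z-Z)\ge-\langle W^*\Gamma,Z\rangle.\qquad∎$$

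**Proof of Proposition 3.1.** Put
$$y_i=x_i^2/a_i^2,\qquad\theta=\frac{c_0^2}{c_0^2+N^2},\qquad t_i=\theta(1+y_i).$$
The polynomial $1-t_i$ is a nonnegative constant plus a positive multiple of $N^2-x_i^2$. So $1-t_i\in P_2$. Also put
$$Y=\prod_i(1+y_i),\qquad Y_i=\frac Y{1+y_i},\qquad\nu=Y\prod_iy_i^2.$$

*Step 1: binomial weights.* Fix $k\in\{0,\dots,m\}^n$ and define
$$\epsilon_i=\frac2{\theta m}+\frac2{\theta^2}\Big(\frac{k_i}m-2\theta\Big)^2.$$
Considering the cases $k_i\ge\theta m$ and $k_i<\theta m$ shows that $\epsilon_i\ge2/(k_i+1)$. Write $(1+y)^k=\prod_i(1+y_i)^{k_i}$, and let
$$W=Y(1+y)^k,\qquad\Omega_{k,i}=Y_i^2\big[(y_i-1)^2+\epsilon_i(1+y_i)^2\big],\qquad V_i=(1+y)^k\,\Omega_{k,i}.$$
We claim that $W^*=Y\sum_iV_i$ satisfies the hypothesis of Lemma 3.3(b).

Put $n_i=k_i+2$ and $s_i=2\alpha_i/n_i-1$. The coefficients of $y_i^{\alpha_i}$ in $(y_i-1)(1+y_i)^{n_i-1}$ and in $(y_i-1)^2(1+y_i)^{n_i-2}$ are, respectively,
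$$\binom{n_i}{\alpha_i}s_i\qquad\text{and}\qquad\binom{n_i}{\alpha_i}\frac{n_is_i^2-1}{n_i-1}.$$
So the coefficient of $y^\alpha$ in $V_i$ is at least
$$\frac{n_is_i^2+1}{n_i-1}\prod_l\binom{n_l}{\alpha_l}.$$
Using $\binom{n_l-1}{\alpha_l}\le\binom{n_l}{\alpha_l}$ and $|s_is_j|\le s_i^2+s_j^2$, we obtain
$$(y_i-1)(y_j-1)W\ll V_i+V_j\quad(i\ne j),\qquad(y_i-1)^2W\ll(1+y_i)V_i.$$
This proves the claim.

The cone $\mathcal J$ is invariant under multiplication by monomials. So Lemmas 3.3 and 3.2 give, for $|v|\le1$,
$$(1+y)^k\,\nu\Big(\sum_{i,j}v_iv_jQ_{ij}+\Gamma\sum_i\Omega_{k,i}\Big)\in C_{n,2n(m+7)}.\tag{3.1}$$
Indeed, the left side is a polynomial of degree at most $m+7$ in each $y_i$.

*Step 2: the choice of $v$.* The functions $z_i=\log y_i$ are local coordinates at $a$. Expand $h/\sqrt\nu$ to second order in $z$. This gives bounded affine functions $A_i(y)$ with
$$h=\sqrt\nu\,\sum_iA_i(y)z_i+O(|z|^3).$$
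By Lemma 3.3(a), the polynomial $\nu\sum A_iA_jQ_{ij}-h^2$ vanishes to order four at $a$.

In (3.1) take
$$v_i=A_i\Big(\frac{k_1}{\theta m}-1,\dots,\frac{k_n}{\theta m}-1\Big).$$
After scaling $h$ by a fixed positive constant, we may assume $|v|\le1$ for all $k$.

*Step 3: averaging.* Multiply (3.1) by $\prod_i\binom m{k_i}\theta^{k_i}(1-t_i)^{m-k_i}\in P_{2nm}$ and sum over $k$. This averages the large parenthesis in (3.1) over independent variables $k_i\sim\operatorname{Bin}(m,t_i)$.

By the formulas for the binomial mean and variance, $v_iv_j$ has average $A_i(y)A_j(y)+O(1/m)$, and $\epsilon_i$ has average $2(y_i-1)^2+O(1/m)$. Here $O(1/m)$ denotes a bounded polynomial divided by $m$.

The polynomials $\nu Q_{ij}$ and $\nu\Gamma$ vanish to order two at $a$. Hence the sum equals
$$\nu\sum_{i,j}A_iA_jQ_{ij}+\nu\Gamma\sum_iY_i^2(y_i-1)^2\big(1+2(1+y_i)^2\big)+e_2/m,$$
with $e_2$ as required. The first two terms add up to $h^2+e_4$, with $e_4$ as required. ∎

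## 4. Quartics on an orthant

We next show that almost positive covariance matrices imply almost positivity on quartics that are nonnegative on $\mathbb R_+^p$. The first lemma treats a functional whose mean is not too close to the boundary.

**Lemma 4.1.** *Given $p$ and $C_1$, the following holds for all sufficiently large $R\ge1$. Let $\Lambda$ be a linear functional on quartics in $u_1,\dots,u_p$ with $\Lambda(1)=1$. Put $\mu=\Lambda(u)$ and $w=u-\mu$. Let $\rho>0$ satisfy $R^2\rho^2\le\mu_j\le1$ for all $j$.*

*Suppose that $S=\Lambda(ww^T)+\rho^4\mathrm{Id}$ is positive semidefinite. For a linear form $\ell=v\cdot w$, write $|\ell|_S=(v^TSv)^{1/2}$. Suppose also that, for all $i,j,\ell$ and all $|\alpha|=4$,*
$$S_{jj}\le C_1\rho^2\mu_j,\qquad|\Lambda(\ell w_iw_j)|\le C_1\rho^2\sqrt{\mu_i\mu_j}\,|\ell|_S,\qquad|\Lambda(w^\alpha)|\le C_1\rho^4.\tag{4.1}$$
*Then $\Lambda(F)\ge-R^4\rho^4$ for every quartic $F$ with $\|F\|\le1$ that is nonnegative on $\mathbb R^p_+$.*

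*Proof.* In this proof, constants depend only on $p$ and $C_1$, and not on $R$. Put
$$\delta^4=F(\mu)+R^4\rho^4,\qquad\tau_j=\delta^2+\delta^4/\mu_j.$$
Then
$$\rho\le\delta/R,\qquad\rho^2\tau_j\le2\delta^4/R^2.\tag{4.2}$$
Write the Taylor expansion as
$$F(\mu+w)=F(\mu)+\nabla F(\mu)\cdot w+\tfrac12w^THw+F_3(w)+F_4(w).$$

*Step 1: the first and second derivatives.* Evaluating $F\ge0$ at $\mu\pm\min(\mu_j,\delta^2)e_j$ gives
$$|\partial_jF(\mu)|\lesssim\tau_j.\tag{4.3}$$
If $|w_j|\le\min(\mu_j,\delta)$ for all $j$, then $F(\mu+w)+F(\mu-w)\ge0$ gives $w^THw\ge-C\delta^4$. By homogeneity, for every $w$,
$$w^THw\ge-C\delta^4\sum_j\frac{w_j^2}{\min(\mu_j,\delta)^2}\ge-C\,w^T\Delta w,\qquad\Delta:=\operatorname{diag}(\tau_j/\mu_j).$$

Choose a constant $C_2>0$ with $A:=H+C_2\Delta\succeq\Delta$, and put $\sigma=\operatorname{tr}(AS)^{1/2}$. By (4.1) and (4.2), $\operatorname{tr}(\Delta S)\lesssim\delta^4/R^2$. Since $\Lambda(w)=0$, we get
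$$\Lambda(F)\ge F(\mu)+\tfrac12\sigma^2+\Lambda(F_3)-C\delta^4/R^2.\tag{4.4}$$

*Step 2: the cubic term in square-root coordinates.* Put $z_j=w_j/\sqrt{\mu_j}$ and
$$G(z)=F\big((\sqrt{\mu_1}+z_1/2)^2,\dots,(\sqrt{\mu_p}+z_p/2)^2\big).$$
This is a bounded polynomial in $z$, and it is nonnegative on all of $\mathbb R^p$. Its homogeneous parts of degrees two and three are
$$G_2=\tfrac12w^THw+\tfrac14\sum_j\partial_jF(\mu)z_j^2,\qquad G_3=F_3(w)+\tfrac14\sum_j(Hw)_jz_j^2.\tag{4.5}$$
We have $w^TAw\ge\sum\tau_jz_j^2\ge\delta^2|z|^2$. By (4.3), $G_2\le Cw^TAw$.

For $|z|\le2$, the inequalities $G(\pm z)\ge0$ now give $|G_1+G_3|\lesssim\delta^4+w^TAw+|z|^4$. Since $6G_3(z)=(G_1+G_3)(2z)-2(G_1+G_3)(z)$, it follows that
$$|G_3(z)|\lesssim\delta^4+w^TAw+|z|^4\tag{4.6}$$
for $|z|\le1$. For $|z|\ge1$, (4.6) holds because $G_3$ is a bounded cubic form.

Choose orthonormal coordinates $\zeta_1,\dots,\zeta_p$ on $z$-space such that
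$$w^TAw=\sum_i\lambda_i\zeta_i^2,\qquad\lambda_1\ge\dots\ge\lambda_p\ge\delta^2.$$
Restrict $G_3$ to the subspace $\zeta_1=\dots=\zeta_{i-1}=0$. By (4.6), the restriction is $O(\lambda_i^2)$ on the sphere of radius $\sqrt{\lambda_i}$. So its coefficients are $O(\sqrt{\lambda_i})$. Grouping monomials by their smallest index gives
$$G_3=\sum_i\sqrt{\lambda_i}\,\zeta_i\,\Psi_i(z)$$
with bounded quadratic forms $\Psi_i$.

By (4.1), $|\Lambda(\ell z_iz_j)|\lesssim\rho^2|\ell|_S$. Also $\sum\lambda_i|\zeta_i|_S^2=\sigma^2$. Hence
$$|\Lambda(G_3)|\lesssim\rho^2\sigma\le\delta^2\sigma/R^2.\tag{4.7}$$

*Step 3: the difference $G_3-F_3$.* We have $|(Aw)_j|_S^2=(ASA)_{jj}\le A_{jj}\sigma^2$. Since $H=A-C_2\Delta$, it follows that
$$|\Lambda((Hw)_jz_j^2)|\lesssim\rho^2\sqrt{A_{jj}}\,\sigma+\rho^2\frac{\tau_j}{\mu_j}\,\rho\sqrt{\mu_j}.$$
By (4.2) and $\rho^2/\mu_j\le R^{-2}$, the last term is $O(\delta^4/R^3)$. For the same reasons,
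$$\rho^4A_{jj}\lesssim\rho^4+\rho^4\tau_j/\mu_j\lesssim\delta^4/R^4.$$
Together with (4.5) and (4.7), this gives $|\Lambda(F_3)|\lesssim\delta^2\sigma/R^2+\delta^4/R^3$.

Insert this in (4.4) and minimize over $\sigma$. The result is $\Lambda(F)\ge F(\mu)-C\delta^4/R^2$. For $R^2\ge C$, the right side is at least $F(\mu)-\delta^4=-R^4\rho^4$. ∎

We return to the functionals of Section 2. Let $\eta_k$ be the least $\eta\ge0$ such that
$$\Lambda_k\big((u-\mu_k)(u-\mu_k)^T\big)+\eta\,\mathrm{Id}\succeq0.$$
Note that $\eta_k\lesssim1$. To handle the boundary of the orthant, we replace a variable with small mean by its value in the next sample.

**Proposition 4.2.** *For every outcome of the first block and every quartic $F$ that is nonnegative on $\mathbb R_+^p$,*
$$\Lambda_1(F)\ge-C\|F\|\sum_{k=1}^p\mathbb E_1(\rho_k^4+\eta_{k+1}).$$

*Proof.* Let $D_k$ be the supremum of $-\Lambda_k(F)$ over all quartics $F$ that are nonnegative on $\mathbb R_+^p$, have $\|F\|\le1$, and involve at most $p+1-k$ variables. Then $D_k\ge0$ and $D_{p+1}=0$. It suffices to prove, for $1\le k\le p$, that
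$$D_k\le\mathbb E_kD_{k+1}+C\rho^4,\qquad\text{where }\rho^4:=\rho_k^4+\mathbb E_k\eta_{k+1}.\tag{4.8}$$
Fix the first $k$ blocks and an $F$ as in the definition of $D_k$. Write $\mu=\mu_k$, $w=u-\mu$ and $U=U^{(k+1)}$. Let $R\ge1$ be a large constant.

*Case 1: $\mu_j\ge R^2\rho^2$ for every variable $u_j$ occurring in $F$.* We check the hypotheses of Lemma 4.1 for $\Lambda_k$ in these variables, with $C_1$ independent of $R$.

For $\ell=v\cdot w$, the definition of $\eta_{k+1}$ gives $\Lambda_{k+1}(\ell)^2\le\Lambda_{k+1}(\ell^2)+\eta_{k+1}|v|^2$. Hence
$$\mathbb E_k\big[\Lambda_{k+1}(\ell)^2\big]\le v^TSv.\tag{4.9}$$
In particular, $S\succeq0$.

By (2.2),
$$\mathbb E_k(U_j-\mu_j)^2=\Lambda_k(w_j^2)+\Lambda_k(u_j(1-u_j))/m\ge\Lambda_k(w_j^2).$$
Lemma 2.1(b) and $\rho^2\le\mu_j$ now give the first bound in (4.1). Lemma 2.1(c) gives the third.

For the second bound, put $\chi_{ij}=w_iw_j$ for $i\ne j$, and $\chi_{jj}=w_j^2-u_j(1-u_j)/(m-1)$. Then $\mathcal B\chi_{ij}=w_iw_j$. By Lemma 2.1(b) and $1/m\le\rho^2$, we have $\mathbb E_k\chi_{ij}(U)^2\lesssim\rho^4\mu_i\mu_j$. So (2.2), (4.9) and the Cauchy–Schwarz inequality give
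$$|\Lambda_k(\ell w_iw_j)|=\big|\mathbb E_k[\chi_{ij}(U)\Lambda_{k+1}(\ell)]\big|\lesssim\rho^2\sqrt{\mu_i\mu_j}\,|\ell|_S.$$

Now fix $R$ large enough for Lemma 4.1 in at most $p$ variables. We obtain $\Lambda_k(F)\ge-R^4\rho^4$.

*Case 2: $\mu_j<R^2\rho^2$ for some variable $u_j$ occurring in $F$.* Let $F^U$ be obtained from $F$ by substituting the number $U_j\in[0,1]$ for $u_j$. It is nonnegative on the orthant, has norm at most $1$, and involves fewer variables. So $\Lambda_{k+1}(F^U)\ge-D_{k+1}$.

Let $\mathcal B_j$ be the Bernstein operator in $u_j$ alone. By (2.2),
$$\Lambda_k(\mathcal B_jF)=\mathbb E_k\Lambda_{k+1}(F^U)\ge-\mathbb E_kD_{k+1}.$$
The difference $\mathcal B_jF-F$ vanishes on $u_j=0$, and its norm is $O(1/m)$ by the one-variable form of (2.3). So it equals $u_j\tilde F/m$ with $\tilde F$ bounded.

Multiplying (2.1) by $g_j$ shows that $|\Lambda_k(u_j\tilde F)|\lesssim\mu_j$. Since $\mu_j/m\le R^2\rho^4$, we get $\Lambda_k(F)\ge-\mathbb E_kD_{k+1}-C\rho^4$.

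The two cases prove (4.8). ∎

## 5. Proof of Theorem 1

Let $T=K$ in part (a), and let $T$ be the set of minimizers of $f$ in part (b). In both cases $T$ is compact and consists of good points. Recall that $f\ge0$ on $K$.

**Lemma 5.1.** *There is a constant $c_0>0$ with the following property. Whenever $\operatorname{dist}(a,T)\le c_0$, there is a bounded quartic $F_a$, nonnegative on $\mathbb R^p_+$, such that $f-F_a(g)$ vanishes to order four at $a$.*

*Proof.* By compactness, it suffices to treat $a$ near a fixed $b\in T$. Let $I,E$ be index sets for $b$. Complete $(g_j)_{j\in I\cup E}$ to a local coordinate system by adding some of the coordinates of $x$, say $x_J$.

Write $f=\varphi(s_I,s_E,s_J)$ in this system, on a small box. Then $\varphi(s_I,0,s_J)\ge0$ for $s_I\ge0$. Also
$$\varphi(s)=\varphi(s_I,0,s_J)+\sum_{e\in E}s_e\varphi_e(s),$$
where $\varphi$ and the $\varphi_e$ are smooth with $C^4$ norms $\lesssim1$.

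Let $e'$ be the index with $g_{e'}=-g_e$. Choose $C_3\ge\max_e\sup|\varphi_e|$. On a ball of some radius $2\epsilon$ around $g(b)$, define
$$\Phi(u)=\varphi(u_I,0,\pi(u)_J)+\sum_{e\in E}\Big(u_e\big[C_3+\varphi_e(u_I,u_E,\pi(u)_J)\big]+C_3u_{e'}\Big).$$
Then $\Phi(u)\ge0$ for $u\ge0$, and $\Phi(g(x))=f(x)$ near $b$. The neighbourhoods used here do not depend on $f$.

For $a$ near $b$ with $|g(a)-g(b)|<\epsilon$, let $F_a$ be the cubic Taylor polynomial of $\Phi$ at $g(a)$ plus $C_4|u-g(a)|^4$. Take the constant $C_4$ large. Where $|u-g(a)|\le\epsilon$, Taylor's theorem gives $F_a\ge\Phi$. Elsewhere the quartic term dominates the Taylor polynomial. Hence $F_a\ge0$ on $\mathbb R_+^p$. By construction, $f-F_a(g)$ vanishes to order four at $a$. ∎

Decrease $c_0$ so that all coordinates of points of $T$ have absolute value at least $3c_0$. Let $\Lambda_0$ be feasible for $M_{r,r}$. We claim that, for every outcome of the first block,
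$$\Lambda_1(f)\ge-C\sum_{k=1}^{p+1}\mathbb E_1\big(\rho_k^4+|a_k-a_1|^4\big).\tag{5.1}$$

*Suppose that $\operatorname{dist}(a_1,T)>c_0$.* By compactness, there is a constant $c>0$ such that either $\min_jg_j(a_1)\le-c$ or, in part (b) only, $f(a_1)\ge c$.

In the first case, (2.5) forces $\rho_1\gtrsim1$, so $|\Lambda_1(f)|\lesssim\rho_1^4$. In the second case, (2.5) gives $\Lambda_1(f)\ge c-C\rho_1^2\ge-C'\rho_1^4$. So (5.1) holds.

*Suppose that $\operatorname{dist}(a_1,T)\le c_0$.* By Lemmas 5.1 and 2.1(c),
$$\Lambda_1(f)\ge\Lambda_1(F_{a_1})-C\rho_1^4.$$
So (5.1) follows from Proposition 4.2 once we show that
$$\eta_k\lesssim\rho_k^4+|a_k-a_1|^4.\tag{5.2}$$
If $|a_k-a_1|>c_0$, this holds because $\eta_k\lesssim1$.

Otherwise, all coordinates of $a_k$ have absolute value at least $c_0$. For a unit vector $v\in\mathbb R^p$, apply Proposition 3.1 at $a_k$ to $h=v\cdot(g-g(a_k))$. The resulting certificate, multiplied by $\Pi_k$, lies in $\mathcal C$. Therefore Lemma 2.1(c) gives
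$$\Lambda_k(h^2)\ge-\Lambda_k(e_4)-\Lambda_k(e_2)/m\ge-C\rho_k^4.$$
By (2.5), $|\Lambda_k(h)|\lesssim\rho_k^2$. Hence
$$\Lambda_k\big((v\cdot(u-\mu_k))^2\big)=\Lambda_k(h^2)-\Lambda_k(h)^2\ge-C\rho_k^4.$$
This proves (5.2), and with it (5.1).

Take expectations in (5.1). By Lemma 2.1(a) and (2.4),
$$\Lambda_0(f)\ge-Cm^{-2}\ge-C'r^{-2}.$$
The duality argument of Section 2 completes the proof. ∎

## 6. Proof of Theorem 3

The dual SONC cone is studied in [KNT], where a shifted fourth power is also used as a test polynomial. We construct dual functionals for all $K$, $d$ and $q$.

### A model functional

For $\varphi\in C^4[-2,2]$ and a constant $A\ge0$, put
$$\mathcal T(\varphi)=A\varphi(0)+\frac12\sum_{\tau=\pm1,\pm2}\varphi(\tau)-\frac34\varphi^{(4)}(0),\qquad Z_\varphi(s)=\mathcal T\big(e^{s\tau}\varphi(\tau)\big).$$
Then $\mathcal T(\tau^4)=17-18=-1$.

**Claim.** *For a suitable $A$, the function $Z_\varphi$ is positive and log-convex on $\mathbb R$ for all $\varphi$ in a $C^4$ neighbourhood of $1$.*

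For $\varphi=1$ we have $Z_1=A+\cosh s+\cosh2s-\frac34s^4$, and
$$Z_1''\ge5-\tfrac12s^2+\tfrac{65}{24}s^4>0.$$
For fixed $A$, as $s\to\infty$,
$$Z_\varphi\sim\tfrac12\varphi(2)e^{2s},\qquad Z_\varphi Z_\varphi''-(Z_\varphi')^2=\tfrac14\varphi(1)\varphi(2)e^{3s}+O(s^4e^{2s}),$$
uniformly for $\varphi$ near $1$. The symmetric formulas hold as $s\to-\infty$.

So, for $A=0$, both $Z_1$ and $Z_1Z_1''-(Z_1')^2$ are positive outside a compact interval. Increasing $A$ adds $A$ to the first and $AZ_1''$ to the second. Fix $A$ so large that both are positive everywhere. The claim follows from the uniform asymptotics and from continuity in $\varphi$ on compact intervals.

### Transfer to $K$

Discard any constraint that is identically zero. Since $K$ has nonempty interior, there is $a\in K$ with no zero coordinate and with $g_j(a)>0$ for all $j$. Put $t=a_1$ and $\epsilon=c_1/\sqrt q$, where $c_1>0$ is small. Define
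$$\xi(\tau)=(a_1e^{\epsilon\tau},a_2,\dots,a_n),\qquad\Lambda(h)=\mathcal T(h\circ\xi).$$

Let $H$ be a product of at most $q$ constraints. On $[-2,2]$, the derivatives of $\log H(\xi(\tau))$ of orders two to four are $O(q\epsilon^2)=O(c_1^2)$. Hence
$$H(\xi(\tau))=H(a)e^{s_H\tau}\varphi_H(\tau),\qquad s_H\in\mathbb R,\quad\|\varphi_H-1\|_{C^4}=O(c_1^2).$$
Choose $c_1$, independently of $q$, so that the claim applies to every $\varphi_H$. Then
$$\Lambda(Hx^\alpha)=a^\alpha z(\alpha),\qquad z(\alpha):=H(a)Z_{\varphi_H}(s_H+\epsilon\alpha_1),$$
and $z$ is positive and log-convex.

In particular, $\Lambda$ is nonnegative on $H$ times a monomial square. For a circuit polynomial satisfying (1.1), the AM–GM inequality and log-convexity give
$$\sum_jc_ja^{\alpha_j}z(\alpha_j)\ge\Theta\,|a^\beta|\prod_jz(\alpha_j)^{\lambda_j}\ge|c\,a^\beta|\,z(\beta).$$
Thus $\Lambda\ge0$ on $M_{d,q}$ for every $d$.

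For $f=(x_1-t)^4$ we have $f^*=0$ and $\Lambda(f)=t^4\epsilon^4(-1+O(\epsilon))$. Also $\Lambda(1)=A+2$. For small $c_1$ it follows that
$$f^{(d,q)}\le\Lambda(f)/\Lambda(1)\le-c/q^2.$$

For the second assertion, use instead
$$\mathcal T(\varphi)=A\varphi(0)+\tfrac12\big(\varphi(1)+\varphi(-1)\big)-\varphi''(0).$$
Now $Z_1=A+\cosh s-s^2$. For large $A$, the same argument shows that $Z_\varphi>0$ for all $\varphi$ near $1$. Hence $\Lambda\ge0$ on $P_q$. Since $\mathcal T(\tau^2)=-1$, we get $f_{\rm lp}^{(q)}\le-c/q$ for $f=(x_1-t)^2$. ∎

**Remark 6.1 (regularity cannot be omitted from Theorem 1).** Take the constraints $2\pm x$ and $-(x-1)^4$, so that $K=\{1\}$, and let $f=x-1$. Use $\mathcal T(\varphi)=\varphi(0)-\varphi'(0)+\varphi''(0)$, $\xi(\tau)=e^{\epsilon\tau}$ and $\epsilon=c_1/r$.

The resulting $\Lambda$ annihilates all multiples of $(x-1)^4$. Let $H$ be a product of at most $r$ box constraints. Then $\mathcal T(e^{s\tau}H(\xi(\tau)))/H(1)$ is a quadratic polynomial in $s$, with coefficients within $O(c_1)$ of those of $1-s+s^2$. For small $c_1$ it is positive and log-convex on $[0,2c_1]$. As above, $\Lambda\ge0$ on $M_{r,r}$. Since $\Lambda(f)=-\epsilon+\epsilon^2$, the error is at least $c/r$.

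## 7. Proof of Theorem 4

We adapt the local-global method for polynomials with zeros [Sch, BSS]. The point specific to SONC is that binomial squares provide enough local generators at a point with no zero coordinate.

### A local representation

Assume $f^*=0$. Put $y_i=x_i/a_i-1$, and let $\mathfrak m=(y_1,\dots,y_n)$ be the ideal of $a$. For large $t$, hypotheses 1 and 2 imply that
$$F=f-\sum_{j\in I\cup E}(\lambda_j-tg_j)g_j$$
lies in $\mathfrak m^2$ and has a positive definite quadratic part $Q(y)$.

For $v\in\mathbb Z^n\setminus\{0\}$, with positive and negative parts $v^\pm$, put
$$b_v=\prod_i(x_i/a_i)^{v_i^+}-\prod_i(x_i/a_i)^{v_i^-}=v\cdot y+O(|y|^2).$$
Each $b_v^2$ is a nonnegative circuit polynomial. Let $V_0$ consist of the vectors $e_i$ and $e_i-e_j$ with $i<j$. The corresponding squares are $y_i^2$ and $(y_i-y_j)^2$, and they generate the ideal $\mathfrak m^2$.

The convex cone generated by the forms $(v\cdot y)^2$, $v\in\mathbb Z^n$, is dense in the positive semidefinite cone. So it contains every positive definite form. Applying this to $Q-\epsilon\sum_{v\in V_0}(v\cdot y)^2$ for small $\epsilon>0$ gives
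$$Q=\sum_{v\in V}c_v(v\cdot y)^2,$$
with $V\supseteq V_0$ finite and all $c_v>0$.

Now $F-\sum c_vb_v^2\in\mathfrak m^3=\mathfrak m\cdot\mathfrak m^2$. Hence $F=\sum_{v\in V}h_vb_v^2$ with polynomials $h_v$ satisfying $h_v(a)=c_v>0$.

For $e\in E$, any multiple $hg_e$ equals $(h+C)g_e+C(-g_e)$, and both coefficients are positive at $a$ when $C$ is large. Altogether,
$$f=\sum_kh_kp_k,\qquad h_k(a)>0,$$
where each $p_k$ is a constraint or one of the $b_v^2$.

### Making the coefficients positive on $K$

Put $\sigma=\sum_kp_k$, which is nonnegative on $K$. For every polynomial $s$,
$$f=\sum_k\big[(1-s\sigma)h_k+sf\big]p_k.\tag{7.1}$$
We have $h_k(a)>0$, $f\ge0$ on $K$, and $f>0$ on $K\setminus\{a\}$. So there is $\eta>0$ with $\eta h_k+f>0$ on $K$ for all $k$.

For the continuous function $s=1/(\sigma+\eta)$ on $K$, the bracket in (7.1) equals $(\eta h_k+f)/(\sigma+\eta)>0$. By the Weierstrass theorem, some polynomial $s$ also makes every bracket positive on $K$. By (1.2), all brackets then lie in some $P_q$. This is the required representation.

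### Genericity

We use the standard linear perturbation argument [SR]. Fix $f_0$ and let $f=f_0+c\cdot x$.

The function $c\mapsto f^*$ is concave, and every minimizer of $f$ is a supergradient. So the minimizer is unique for almost every $c$.

For an index set $J$, let $S_J$ be the manifold on which the $g_j$, $j\in J$, vanish and have independent gradients. Consider the map between $n$-dimensional manifolds
$$S_J\times\mathbb R^J\to\mathbb R^n,\qquad(x,\lambda)\mapsto\sum_{j\in J}\lambda_j\nabla g_j(x)-\nabla f_0(x).$$
By Sard's theorem, almost every $c$ is a regular value of all these maps and lies outside the images of the hypersurfaces $\{\lambda_j=0\}$. For such $c$, every critical point of $f$ on $S_J$ has nonzero multipliers, and the Hessian of the Lagrangian is nondegenerate on its tangent space.

At the minimizer, take $J=I\cup E$. The necessary optimality conditions say that $\lambda_i\ge0$ for $i\in I$ and that this Hessian is positive semidefinite on the tangent space. Hence hypotheses 1 and 2 hold.

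The set of $f\in\mathbb R[x]_{\le D}$ for which the hypotheses fail is semialgebraic. By Fubini's theorem it has measure zero. So it lies in a proper algebraic subset. ∎

**Remark 7.1.** In contrast to the case of sums of squares [Nie], uniqueness of the minimizer cannot be omitted. Take $f=(x-1)^2(x-2)^2$ with the constraints $3\pm x$. In a representation of $f$, every circuit polynomial and monomial square would have to vanish at both $1$ and $2$. But a nonnegative univariate circuit polynomial has at most one positive zero.
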